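# Exact Bias Field and a Percolation Criterion for its Maximum in the Domain State Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnetic layer coupled to a site-diluted Ising antiferromagnet is studied analytically under heat-bath dynamics. In the limit of a thick, coherently reversing ferromagnet, weak interface coupling and low temperature, we derive the bias and coercive fields exactly, for every dilution and every thickness of the antiferromagnet. In this limit we prove the thickness dependence known from simulations and determine when its maximum occurs. If the bulk antiferromagnet percolates, the bias has a maximum at finite thickness for every measuring time. If the dilution exceeds the percolation threshold and the measuring time is long, there is no maximum. In both cases the bias levels out exponentially. For dilutions between the two- and three-dimensional thresholds and long measuring times, the full sequence of rise, maximum and plateau occurs.

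PACS: 75.70.Cn, 75.50.Lk, 75.60.-d

Exchange bias (EB) is the displacement along the field axis of the hysteresis loop of a ferromagnet (FM) that has been cooled in contact with an antiferromagnet (AFM) [1]. Its size depends strongly, and often not monotonically, on the thickness of the AFM. The experiments are surveyed in Ref. [2].

In the domain state model [3] the AFM contains nonmagnetic sites, and the bias comes from the magnetization that freezes into it during cooling. Nowak, Misra and Usadel [4] simulated this model for films of $t$ monolayers. They found that the bias rises with $t$, may pass through a maximum, and then saturates. Later simulations covered the dependence on temperature and time [5] and reproduced the peak measured in IrMn/Co [6]. A mean-field treatment is given in Ref. [7]. To our knowledge, all results on the thickness dependence of the model are numerical or approximate, and no criterion for the existence of the maximum is known.

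In the present paper we solve the model in a weak-coupling limit (Theorem 1) and obtain such a criterion (Theorem 2). Several of the physical ideas have precedents. Misra et al. [8] noted that near the percolation threshold domain walls run almost entirely through vacancies, and that adding layers can carry a film across this threshold. The division into blocked and freely reversing units underlies the grain models [9], and the statistical uncompensated moment of a grain was used by Takano et al. [10]. Those models take independent grains and their size distribution as input. Here the units, their barriers and their distribution follow from the spin Hamiltonian. The units merge as the film grows, and this produces the maximum.

The AFM is a simple cubic film of $L\times L\times t$ sites, laterally periodic with $L$ even, and layer 1 is its interface layer. Each site is vacant ($\epsilon_i=0$) with probability $p\in(0,1)$ and otherwise carries an Ising spin. We put $q=1-p$. The FM has $N$ monolayers and rotates as one unit vector $\mathbf S$. For a field along the easy axis, the Hamiltonian of Ref. [4] becomes

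$$
\begin{aligned}
\mathcal H={}&-NL^2\left(d_zS_z^2+d_xS_x^2+BS_z\right)+J\sum_{\langle i,j\rangle}\epsilon_i\epsilon_j\sigma_i\sigma_j\\
&-B\sum_i\epsilon_i\sigma_i-hS_z\sum_{i\in\text{layer }1}\epsilon_i\sigma_i ,
\end{aligned}\tag{1}
$$

with $J=-J_{\rm AFM}>0$, $h=J_{\rm INT}>0$ and $d_x\le0<d_z$. We use the reduced field $u=NB/h$ and the reduced anisotropy $d=Nd_z/h$. Let $m$ be the magnetization per site of layer 1. By the Stoner–Wohlfarth criterion, the state $S_z=s=\pm1$ becomes unstable when

$$s(u+m)<-2d. \tag{2}$$

Each AFM spin receives heat-bath updates at rate one. The measuring temperature is $T=1/\beta$, and the measuring time is $\tau=e^{\Gamma/T}$, where $\Gamma>0$ is not a multiple of $2J$. Starting from any configuration, the film is held for a time $\tau$ at $T'=1/\beta'=\sqrt{JT}$, with $s=1$ and $u=u_0>2d+1$. It is then cooled to $T$. The field is taken from $u_0$ to $-u_0$ and back in $n_s$ steps of size $\Delta u$, each lasting a time $\tau$. At the end of a step the FM reverses if (2) holds. With $B^-$ and $B^+$ the switching fields of the descending and ascending branches, we set $B_{\rm EB}=(B^++B^-)/2$ and $B_{\rm C}=(B^+-B^-)/2$.

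The results are expressed through the clusters of occupied sites in the slab $\mathbb S_t=\mathbb Z^2\times\{1,\dots,t\}$, where $t=\infty$ denotes the half-space. Let $p_c(t)$ and $p_c$ be the critical dilutions of $\mathbb S_t$ and $\mathbb Z^3$. Numerically, $p_c(1)\approx0.407$ and $p_c\approx0.688$. We write $C_0$ for the cluster of a fixed interface site $0$, and $c,K$ for positive constants that may change from line to line. Four known facts about site percolation are used.

- **(P1)** On $\mathbb S_t$ with $t$ finite and $p>p_c(t)$, and on $\mathbb Z^3$ with $p>p_c$, one has $\mathrm{Prob}(|C_0|\ge v)\le e^{-cv}$ [11].
- **(P2)** $p_c(t)\uparrow p_c$ as $t\to\infty$ [12].
- **(P3)** A slab of finite thickness almost surely has at most one infinite cluster [13].
- **(P4)** The probability that two increasing events occur on disjoint sets of sites is at most the product of their probabilities [14].

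Call a cluster of $\mathbb S_t$ *spanning* if it meets layers $1$ and $t$. Let $\pi_t$ be the probability that $C_0$ is finite and spanning. Then

$$\pi_t\le Ke^{-ct}\qquad(p\ne p_c). \tag{3}$$

For $p>p_c$ this follows from (P1). For $p<p_c$ we argue as in Ref. [15] and choose $t_0$ with $p<p_c(t_0)$. The site below a bottom site of a spanning cluster belongs to an infinite cluster of the next $t_0$ layers with a probability $\theta>0$, independently of $\mathbb S_t$. Hence $\pi_{t+t_0}\le(1-\theta)\pi_t$.

A finite connected set $C\subset\mathbb S_t$ is a cluster with probability $P_t(C)=q^{|C|}p^{|\partial C|}$, where $\partial C$ is its set of outside neighbors in $\mathbb S_t$. Its two Néel states carry the interface moments $\pm M(C)$, with

$$M(C)=\sum_{x\in C\cap\text{layer }1}(-1)^{x_1+x_2}.$$

A configuration on any finite set $C$ is described by the set $A$ of spins reversed relative to a Néel state. Its broken bonds are those between $A$ and $C\setminus A$. The *width* $w(C)$ is the least number such that $A=\emptyset$ can be turned into $A=C$ by single flips with never more than $w(C)$ broken bonds. Thus $2Jw(C)$ is the zero-field reversal barrier (compare Ref. [16]). We put $k=\lceil\Gamma/2J\rceil$ and call $C$ *blocked* if $w(C)\ge k$. Define

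$$
b(t)=\sum_{C\ \text{blocked}}P_t(C)\,|M(C)|,\qquad r(t)=\sum_{C\ \text{unblocked}}P_t(C)\,|M(C)| . \tag{4}
$$

The sums run over finite connected sets meeting layer 1, up to lateral translation. Equivalently, $b(t)$ is the mean of $|M(C_0)|/|C_0\cap\text{layer }1|$ on the event that $C_0$ is finite and blocked, and similarly for $r(t)$. In particular $b+r\le q$.

We first determine the hysteresis loops.

**Theorem 1.** *Fix $p,t,\Gamma,d,u_0$ and $\Delta u$. Let $L\to\infty$, then $T\to0$, and then $h/J\to0$ and $N\to\infty$. At the end of each step, with $s$ the direction of the FM during that step,*

$$m=b(t)+s\,r(t)+o(1). \tag{5}$$

*Moreover,*

$$
\left|\frac{NB_{\rm EB}}h+b(t)\right|\le\Delta u+o(1),\qquad
\left|\frac{NB_{\rm C}}h-2d-r(t)\right|\le\Delta u+o(1). \tag{6}
$$

*Here $o(1)$ tends to zero in probability. For $p\neq p_c$ the last limit is uniform in $t\le N$.*

The loop of the interface layer is thus shifted upwards by $b$ and has height $2r$. The proof shows that the frozen domains responsible for the shift are those bounded entirely by vacancies.

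*Proof.* It suffices to prove (5) when the values of $s$ in the $n_s$ steps are prescribed. There are at most $2^{n_s}$ such sequences, and with common random numbers the actual run coincides with one of the prescribed runs. Up to a constant the AFM energy is $2JX+\Phi$, where $X$ counts broken bonds and $\Phi$ is the sum of the last two terms of (1).

We use a standard path estimate [17]. Consider at most $V$ spins with Gibbs measure $\mu$ and heat-bath Dirichlet form $\mathcal D$. Suppose each configuration $\sigma$ can be joined to a fixed $\sigma^*$ by single flips, along which the energy exceeds that of $\sigma$ by at most $E$. Then

$$\mathrm{Var}_\mu(f)\le 2\cdot4^Ve^{\beta E}\,\mathcal D(f). \tag{7}$$

To see this, bound the variance by $\sum_\sigma\mu(\sigma)[f(\sigma)-f(\sigma^*)]^2$ and apply the Schwarz inequality along each path. A path without loops has fewer than $2^V$ steps, and each step has weight at least $\frac12\mu(\sigma)e^{-\beta E}$ in $\mathcal D$.

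*(i) Small clusters.* Fix $V$ and consider a cluster with $|C|\le V$. Take $N>u_0V$, so that its field energy is bounded by $\varphi=2hV$. Take $h$ so small that $4n_s\varphi$ is less than the distance from $\Gamma$ to $2J\mathbb Z$. The ground states of $C$ are then Néel states. If $M(C)\ne0$, the ground state is unique and has interface moment $s|M(C)|$.

By (7), the relaxation time at $T'$ is $e^{O(\beta')}\ll\tau$. Since the smallest Gibbs weight is $e^{-O(\beta')}$, the cluster ends the cooling stage in a ground state with probability tending to one. We condition on this state.

Let $\mu_0$ be the zero-field Gibbs measure of $C$ at $T$. The initial law is at most $2^V\mu_0$, and the Gibbs measure of each step lies between $e^{-2\beta\varphi}\mu_0$ and $e^{2\beta\varphi}\mu_0$. An update preserves any bound by a multiple of the current Gibbs measure. Hence, given the times and sites of the updates, the law never exceeds $2^Ve^{4n_s\beta\varphi}\mu_0$. At any instant, therefore,

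$$\mathrm{Prob}(X\ge j)\le4^Ve^{\beta(4n_s\varphi-2Jj)} . \tag{8}$$

With $j=1$, this shows that $C$ is in a Néel state at the end of each step, with probability tending to one.

If $C$ is blocked, take $j=k$ and sum (8) over the updates, whose mean number is at most $n_sV\tau$. The sum vanishes as $T\to0$, because $\Gamma+4n_s\varphi<2Jk$. The cluster therefore keeps its moment $|M(C)|$ throughout the loop.

If $C$ is unblocked, let $A_0=\emptyset,A_1,\dots,C$ be a path realizing $w(C)$. For any configuration $A$, the path $A\cup A_i$ leads from $A$ to a Néel state and has at most $w(C)$ more broken bonds than $A$. Thus (7) holds with $E=2J(k-1)+2\varphi<\Gamma$. The cluster equilibrates in every step and has moment $s|M(C)|$.

By the law of large numbers, the small clusters contribute to $m$ the terms of $b+sr$ with $|C|\le V$.

*(ii) Density of broken bonds.* Fix the vacancies. For $t\le N$ the whole film satisfies $|\Phi|\le\eta L^2$, with $\eta=(1+u_0)h$. We follow the free-energy method of Holley [18].

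Let $\mu$ be the Gibbs measure of the cooling stage, and let $g^2$ be the density of the actual law with respect to $\mu$. The relative entropy is initially at most $K\beta'L^2$ and decreases at a rate of at least $4\mathcal D(g)$. Hence $\mathcal D(g)\le K\beta'L^2/\tau$ at some instant of this stage.

Divide the film into columns $Q$ of $R\times R\times t$ sites, with a remainder that is negligible as $L\to\infty$. Let $X_Q$ count the broken bonds inside $Q$. Let $\mathsf E_Q$ be the Gibbs average over $Q$ at fixed outside spins, and $\mathcal D_Q$ the part of $\mathcal D$ due to flips in $Q$. Comparing the free energy of $Q$ with the energy of a Néel state gives

$$2J\,\mathsf E_QX_Q\le8JRt+2\eta R^2+T'R^2t\ln2 .$$

Now use $g^2\le2(\mathsf E_Qg)^2+2(g-\mathsf E_Qg)^2$, together with $\mu[(\mathsf E_Qg)^2]\le1$ and (7) applied to $Q$. The actual mean of $X_Q$ satisfies

$$\langle X_Q\rangle\le2\max\mathsf E_QX_Q+e^{K\beta'}\mathcal D_Q(g),$$

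where $K$ depends on $R$ and $t$. Summing over $Q$ and adding the bonds between columns, we find at the chosen instant

$$\frac{\langle X\rangle}{L^2}\le\frac{10t}R+\frac{2\eta+T't\ln2}{J}+\frac{e^{K\beta'}}\tau .$$

The right side tends to $2\eta/J$ as $T\to0$ and then $R\to\infty$.

While the parameters are constant the free energy cannot increase, and the entropy lies between $0$ and $tL^2\ln2$. So in the limit $T\to0$, the rest of the cooling stage and each field step raise $\langle X\rangle/L^2$ by at most $\eta/J$. At the end of every step we thus have

$$\rho:=\langle X\rangle/L^2\le(n_s+3)\,\eta/J . \tag{9}$$

*(iii) Large clusters.* Fix $\delta>0$. Let $I$ be the infinite cluster of $\mathbb S_t$, possibly empty, and let $\Lambda$ be an $\ell\times\ell$ square in layer 1. By the ergodic theorem, $I$ has equal densities on the two sublattices. For large $\ell$, therefore,

$$\Big|\sum_{x\in\Lambda\cap I}(-1)^{x_1+x_2}\Big|\le\delta\ell^2$$

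except with probability $\delta$. Using (P3), choose $V$ and $R$ so that two further conditions hold, again except with probability $\delta$. No site of $\Lambda$ lies in a finite cluster larger than $V$, and all sites of $\Lambda\cap I$ are joined within distance $R$ of $\Lambda$.

With probability at least $1-2\delta$, then, the sites of $\Lambda$ in clusters larger than $V$ are joined within distance $R$ and have a staggered sum of modulus at most $\delta\ell^2$. This event is local, so it has the same probability in a large periodic film. If no bond within distance $R$ of $\Lambda$ is broken, the spins on these sites equal $(-1)^{x_1+x_2}$ up to a common sign.

Averaging over the position of $\Lambda$, we see that clusters larger than $V$ change $m$ by at most $3\delta+(\ell+2R+1)^2\rho$ in mean absolute value. By (9), the second term vanishes with $h/J$. The terms of (4) with $|C|>V$ sum to at most $\delta$. As $\delta$ is arbitrary, (5) follows.

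For uniformity, use (3) to choose $t_2$ with $\pi_{t_2}\le\delta$. For $t>t_2$, classify the interface sites by their clusters in the first $t_2$ layers. Except for a fraction $\pi_{t_2}$, each such cluster is either infinite or is also a cluster of the thicker film. The values $\ell,V,R$ chosen for $t_2$ therefore serve for all $t>t_2$, with an additional error $2\delta$. The conditions in (i) and the bound (9) do not involve $t$.

*(iv) Switching fields.* Insert (5) into (2). Up to $o(1)$, the FM reverses once on the descending branch, at the first step with $u<-2d-b-r$. It reverses once on the ascending branch, at the first step with $u>2d-b+r$. Both values lie within the sweep, and (6) follows. ∎

We now turn to the dependence on thickness. Adding layers has two opposite effects. Clusters acquire higher barriers and become blocked, which raises the bias. They also merge with each other or with the infinite cluster, which cancels their moments. The next theorem decides which effect prevails.

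**Theorem 2.** *The functions (4) have the following properties.*

*(a) For all $p$ and $k$, $b(t)$ is positive, $r(t)$ is nonincreasing, and $b(t)+r(t)$ is strictly decreasing. For $p\ne p_c$, $|b(t)-b(\infty)|\le Ke^{-ct}$.*

*(b) For every $p$, $b(\infty)\ge e^{-Kk^{3/2}}$. If $t$ is finite and $p>p_c(t)$, then $b(t)\le e^{-ck^2}$. These constants do not depend on $k$.*

*(c) If $p<p_c$, then for every $k$ one has $b(t)>b(\infty)$ for all sufficiently large $t$. The bias attains its maximum at a finite thickness $t^*$.*

*(d) If $p>p_c$, there is a $k_0(p)$ such that $b(t)<b(\infty)$ for all $k\ge k_0(p)$ and all finite $t$. The bias then has no maximum at finite thickness.*

Suppose $p_c(1)<p<p_c$, and let $t_c\ge2$ be the least thickness with $p\le p_c(t_c)$. For large $k$, parts (b) and (c) give

$$b(t)<b(\infty)<b(t^*)\qquad\text{for all }t<t_c. \tag{10}$$

This is the rise, maximum and plateau reported in Ref. [4]. It also gives the bound $t^*\ge t_c$, which is nondecreasing in the dilution. By (a), the area $4rB_{\rm C}$ of the interface loop cannot grow with $t$, in line with the decrease observed there.

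The proof requires some bounds on the width.

**Lemma 1.** *The width is nondecreasing under inclusion. For even $\ell$, a square of side $\ell$ has $w\ge\ell$ and a cube of side $\ell$ has $w\ge\ell^2$. Any set of $v$ sites has $w\le14v^{2/3}$. If it lies in $t$ consecutive layers, it also has $w\le7\sqrt{vt}$.*

*Proof.* Monotonicity follows by restricting a path to a subset.

In a square or cube of dimension $\nu=2$ or $3$, every reversal passes through a set $A$ containing half of the sites. Route each of the $\ell^{2\nu}/4$ pairs $x\in A$, $y\notin A$ from $x$ to $y$, changing the coordinates one after another. Every route leaves $A$ through a broken bond, and a directed bond lies on at most $\ell^{\nu+1}/4$ routes. So at least $\ell^{\nu-1}$ bonds are broken.

For the upper bounds, cut the set by planes normal to the $x_1$ axis with spacing $j$. For some offset at most $v/j$ bonds are cut. Reverse the strips one after another, sweeping each along $x_2$ in lexicographic order. This gives $w\le v/j+3jt$. For $t\le v$ take $j=\lceil\sqrt{v/t}\,\rceil$, and for $t>v$ use $w\le3v$. Cutting also normal to $x_3$ gives $w\le2v/j+3j^2$, and we take $j=\lceil v^{1/3}\rceil$. ∎

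From now on $\ell$ is the least even integer with $\ell^2\ge k$. A cube of side $\ell$ is blocked, and its weight in $\mathbb Z^3$ is $q^{\ell^3}p^{6\ell^2}\ge e^{-K_0k^{3/2}}$.

For a finite cluster $D$ of a film thicker than $t$, we call the components of $D\cap\mathbb S_t$ that meet layer 1 its *pieces*. They are clusters of $\mathbb S_t$, and

$$|M(D)|\le\sum_{\text{pieces }C}|M(C)| . \tag{11}$$

Unless $D$ is itself a nonspanning cluster of $\mathbb S_t$, all its pieces are spanning.

*Proof of (a).* A large square of even side in layer 1, with one more site attached, is blocked and has $|M|=1$. Hence $b(t)>0$.

Sum (11) over the finite clusters of $\mathbb S_{t+1}$ with their probabilities. Each cluster of $\mathbb S_t$ is counted at most once, so $b+r$ cannot increase. The inequality is strict for two vertical chains at lateral positions $(0,0)$ and $(3,0)$ that are joined in layer $t+1$. All pieces of an unblocked cluster are unblocked, so the same argument applies to $r$.

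The contributions of the site $0$ to $b(t)$ and to $b(\infty)$ lie in $[0,1]$. They agree unless its cluster in $\mathbb S_t$ is finite and spanning. Thus $|b(t)-b(\infty)|\le\pi_t$, and (3) applies. ∎

*Proof of (b).* A cube attached below a single interface site is blocked and has $|M|=1$, which gives the lower bound. By Lemma 1, a blocked cluster of $\mathbb S_t$ has at least $k^2/(49t)$ sites, and (P1) gives the upper bound. ∎

The exponents $3/2$ and $2$ are those familiar from relaxation in the Griffiths phase [19].

*Proof of (c).* Let $Y_t$ and $Z_t$ be the parts of $b(t)$ and $r(t)$ due to spanning clusters. Nonspanning clusters contribute equally to $b(t)$ and $b(\infty)$. A spanning cluster remains finite in the half-space with conditional probability at most $1-\theta$. By (11),

$$b(t)-b(\infty)\ge Y_t-(1-\theta)(Y_t+Z_t)\ge\theta Y_t-Z_t . \tag{12}$$

We compare $Z_t$ with $Y_t$ by inserting a pattern, as in the pattern theorem for lattice clusters [20]. Let $C$ be spanning and unblocked. For each $j=2,\dots,t-\ell+1$, let $Q$ be a cube of side $\ell$ in layers $j,\dots,j+\ell-1$, with a corner at the lexicographically first site of $C$ in layer $j$. The set $C'=C\cup Q$ is connected, spanning and blocked. It satisfies $M(C')=M(C)$ and $P_t(C')\ge q^{\ell^3}p^{6\ell^2}P_t(C)$.

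Given $C'$, fix one full cube of side $\ell$ in it. Since $C$ contains no such cube, $Q$ must meet this one. That leaves at most $(2\ell)^3$ choices for $Q$ and $2^{\ell^3}$ choices for $C\cap Q$. Therefore

$$(t-\ell)\,q^{\ell^3}p^{6\ell^2}Z_t\le(2\ell)^3\,2^{\ell^3}\,Y_t .$$

For $t>\ell$ we have $Y_t>0$, as is shown by a vertical chain joined to a cube below layer 1. So (12) is positive for large $t$. Since $b(t)\to b(\infty)$, the supremum of $b$ is attained. ∎

For part (d) we take $p>p_c$, so that all clusters are finite. Constants now depend only on $p$. We consider finite connected subsets of $\mathbb Z^3$ up to translation, with weights $P(C)=q^{|C|}p^{|\partial C|}$. The *height* of a set is the number of layers it meets.

To *stack* $C'$ below $C$, place the lexicographically first top site of $C'$ directly under the last bottom site of $C$. Exactly one bond then joins the two sets. Heights add, and $P(C\cup C')\ge P(C)P(C')$. The two sets can be recovered if the height of $C$ is known. The width of a stack of any number of sets exceeds their largest width by at most two, since they can be reversed in turn.

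The next lemma adapts standard arguments on subcritical connectivities [21].

**Lemma 2.** *There are $\kappa>0$ and $K$ such that the following holds for all $n\ge1$. The cluster $C_0$ in $\mathbb Z^3$ has height at least $n$ with probability at most $Kne^{-\kappa n}$. The sets of height $n$ with at most $Kn$ sites have total weight at least $(2n)^{-K}e^{-\kappa n}$.*

*Proof.* Let $W_n$ be the total weight of the sets of height $n$. Stacking gives $W_{n+n'}\ge W_nW_{n'}$. Hence $\kappa=-\lim n^{-1}\ln W_n$ exists and $W_n\le e^{-\kappa n}$. It is finite because $W_n\ge(qp^6)^n$, and positive by (P1). By (P1) we can also fix $K_1$ such that

$$\mathbb E\big(|C_0|;\,|C_0|>K_1n\big)\le\tfrac12e^{-2\kappa n}\qquad(n\ge1). \tag{13}$$

The first claim follows, since the probability in question is at most $K_1n\sum_{n'\ge n}W_{n'}+e^{-2\kappa n}$.

Let $\chi_n$ be the mean number of sites of $C_0$ that lie $n-1$ layers below $0$. Splitting a self-avoiding path at a bond between two layers and using (P4) gives $\chi_{n+n'}\le\chi_n\chi_{n'}$. Also $\chi_n\ge W_n$. Hence $\chi_n\ge W_{jn}^{1/j}$ for all $j$, and so $\chi_n\ge e^{-\kappa n}$.

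On the other hand, $\chi_n\le\sum|C|^2P(C)$, summed over heights at least $n$. By (13), the sets with height at least $n$ and at most $K_1n$ sites have total weight at least $e^{-\kappa n}/(2K_1^2n^2)$. For large $K_2$, heights above $n+K_2\ln2n$ account for at most half of this amount. So one height between $n$ and $n+K_2\ln2n$ carries a weight of at least $(2n)^{-K}e^{-\kappa n}$.

To reach a prescribed height $n_0$, take $n=n_0-\lceil K_2\ln2n_0\rceil$ and stack $O(\ln2n_0)$ single sites, each of weight $qp^6$. For the finitely many $n_0$ with $n<1$, use a straight chain. ∎

*Proof of (d).* An *arm* of height $n$ consists of a single site, followed by a stack of sets from Lemma 2. We fix their heights in advance, each at most $k^{5/4}$, using $O(1+nk^{-5/4})$ sets. By Lemma 1 an arm has width $O(k^{5/6})$. By Lemma 2 the arms of height $n$ have total weight

$$U_n\ge\exp\!\left[-\kappa n-K(1+nk^{-5/4})\ln k\right]. \tag{14}$$

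A half-space cluster $D$ contributes to $b(\infty)-b(t)$ its probability times

$$|M(D)|\,\mathbf 1_{D\text{ blocked}}-\sum_{\text{pieces }C}|M(C)|\,\mathbf 1_{C\text{ blocked}} . \tag{15}$$

This is nonnegative if $D$ has only one piece. It equals $1$ if $D$ is an arm starting in layer 1 with a blocked set stacked below it, and $D\cap\mathbb S_t$ is unblocked. Let $\mathcal G$ be the total probability weight of such clusters. Half-space weights are at least as large as weights in $\mathbb Z^3$.

The negative contributions total at most $\mathcal L$, the probability that $0$ lies in a blocked piece of a cluster $D$ that has a second piece. In this event both pieces are spanning, and they are disjoint. It remains to show $\mathcal G>\mathcal L$. Put $a=\lceil k^{1/3}\rceil$ and $t_1=4K_0k^{3/2}/\kappa$. We treat three ranges of $t$, with $k$ large.

*Range $t\ge t_1$.* Stack a cube of side $\ell$ below an arm of height $t$. By (14),

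$$\mathcal G\ge U_te^{-K_0k^{3/2}}\ge e^{-3\kappa t/2}.$$

In the event defining $\mathcal L$, either $|D|>K_1t$, or $0$ and an interface site within distance $K_1t$ are joined to layer $t$ by disjoint paths. By (13), (P4) and Lemma 2, $\mathcal L\le Kt^4e^{-2\kappa t}<\mathcal G$.

*Range $a<t<t_1$.* Let $V=K_3k^{3/2}$. Choose $K_3$ so large that $V\ge\ell^3$ and $e^{-cV}\le e^{-K_0k^{3/2}-\kappa t_1}$, with $c$ from (P1). Let $F$ be the total weight of the blocked sets with at most $V$ sites. The cube is one of them, so $e^{-cV}\le Fe^{-\kappa t}$.

Stack any of these sets below an arm of height $t-a$. Only its top $a$ layers lie in $\mathbb S_t$, and they have width at most $7\sqrt{Va}=O(k^{11/12})$. Thus $D\cap\mathbb S_t$ is unblocked, and

$$\mathcal G\ge U_{t-a}F\ge Fe^{-\kappa t}\exp\!\left(\kappa k^{1/3}-Kk^{1/4}\ln k\right).$$

The site $0$ lies in an occupied, connected, blocked set with probability at most $VF+e^{-cV}$. If $|D|\le V$, the second piece joins an interface site within distance $V$ to layer $t$, disjointly from that set. By (P4) and Lemma 2,

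$$\mathcal L\le e^{-cV}+(2V+1)^2\,(VF+e^{-cV})\,Kte^{-\kappa t}\le k^KFe^{-\kappa t}<\mathcal G .$$

*Range $t\le a$.* Here we compare $b(t)$ and $b(\infty)$ directly. A blocked cluster has at least $k^2/(49a)$ sites, so (P1) on $\mathbb Z^3$ gives $b(t)\le e^{-ck^{5/3}}$. By (b), this is less than $b(\infty)$. ∎

The condition on $k$ in (d) cannot be dropped. For $k=1$ only isolated spins are unblocked, so $r(t)=qp^5$ for $t\ge2$. By (a), $b(t)$ then decreases strictly from $t=2$ on, and there is a maximum at every dilution. Beyond the percolation threshold, the maximum is therefore present for small $T\ln\tau$ and disappears for large $T\ln\tau$.

In conclusion, we have obtained the bias field of the domain state model exactly in a weak-coupling limit. For long measuring times, the bulk percolation threshold separates the films whose bias has a maximum at finite thickness from those whose bias has none. Since the inequalities in (10) are strict, Theorem 1 carries them over to small nonzero $h/J$ and $T$ and to large finite $N$, for any finite set of thicknesses and sufficiently small field steps. The parameters simulated in Ref. [4], a Heisenberg monolayer with $h=J$, lie outside this regime. There, domain walls that cut AFM bonds also contribute, and a proof remains open. We have also not settled the case $p=p_c$, or shown that the maximum is unique.
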